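\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Singular and non-singular Rayleigh-Jeans equilibria]{Stability of singular and non-singular Rayleigh-Jeans equilibria in the kinetic FPU equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Rayleigh-Jeans equilibrium of the kinetic FPU equation is nonlinearly stable, including the singular one, which describes equipartition of energy. Perturbations may have large amplitude and infinite mass, provided their relative entropy is small. Near non-singular equilibria we obtain the optimal decay rates. Near the singular one, the decay exponent depends on the low-frequency limit of the data, and we compute it.
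\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The kinetic FPU equation}
The Fermi-Pasta-Ulam-Tsingou $\beta$-chain is a line of particles coupled by springs whose potential has a quadratic and a quartic part. For weak nonlinearity, the distribution $f(t,p)$ of its phonons, $p\in\mathbb T=\mathbb R/2\pi\mathbb Z$, is expected to solve
\begin{equation}\label{kwe}
\partial_t f(p_0)=\int_0^{2\pi}\prod_{i=0}^3\omega_if_i\,\Big(\frac1{f_0}+\frac1{f_1}-\frac1{f_2}-\frac1{f_3}\Big)\frac{\dd p_2}{\sqrt{F_+(p_0,p_2)}},\qquad f(0)=\fin ;
\end{equation}
see \cite{LS,GLM} and the review \cite{GLMrev}. Here $\omega(p)=|\sin\frac p2|$, an index $i$ means evaluation at $p_i\in(0,2\pi)$, and
$$F_+(p_0,p_2)=\big(\cos\tfrac{p_0}2+\cos\tfrac{p_2}2\big)^2+4\omega_0\omega_2 .$$
The pair $(p_1,p_3)$ is the non-trivial solution of $p_0+p_1=p_2+p_3 \bmod 2\pi$ and $\omega_0+\omega_1=\omega_2+\omega_3$. The mass $\mathcal M=\int f$ and the energy $\mathcal E=\int\omega f$ are conserved.

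\subsection{Equilibria and earlier work}
The Rayleigh-Jeans (RJ) equilibria of finite energy are
$$\ff=\frac1{\beta\omega+\gamma},\qquad \gamma\ge0,\quad\beta+\gamma>0 .$$
Those with $\gamma=0$ are called singular. They have infinite mass, and they are the ones which describe the thermal equilibrium of the chain.

Lukkarinen and Spohn \cite{LS} analyzed the linearization at a singular equilibrium. They classified the collisional invariants and found that the collision frequency vanishes like $\omega^{5/3}$. A fractional diffusion limit for this linear problem was obtained in \cite{MM}.

The closest nonlinear result is due to Germain, La and Menegaki \cite[Theorem 4]{GLM}. For $\beta,\gamma>0$, they consider $f=\ff(1+g)$ with the mass and energy of $\ff$ and with $\epsilon=\|\omega^{-1/2}g(0)\|_{L^\infty}$ small. They prove global existence and
$$\|\omega^{1/2}g(t)\|_{L^\infty}\lesssim\epsilon\langle t\rangle^{-\frac35+\frac1{1000}} .$$
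Menegaki and Xiang \cite{MX} recently treated the spatially inhomogeneous equation, again for $\beta,\gamma>0$, for small perturbations vanishing like $\omega^{1/2}$, and with a loss in the exponent $\frac35$. Entropy maximizers are classified in \cite{EGLM}. We know of no earlier nonlinear stability result for \eqref{kwe} with $\gamma=0$.

\subsection{Main results and organization of the paper}
For $A\geq1$, let
$$\mathcal X_A=\{f:\ A^{-1}\le f\le A\omega^{-1}\}.$$
Every RJ equilibrium belongs to some $\mathcal X_A$. The relative entropy is
$$\cH(f|\ff)=\int_{\mathbb T}\Psi(f/\ff)\dd p,\qquad\Psi(x)=x-1-\log x .$$

\textit{Sections \ref{sec:coer} to \ref{sec:stab}} lead to our main theorem.

\begin{theorem}[Stability]\label{thm:main}
For every $A\ge1$ there is $\epsilon>0$ with the following property. Let $\ff\in\mathcal X_A$ be an RJ equilibrium, singular or not, and let $\fin\in\mathcal X_A$ satisfy $\cH(\fin|\ff)\le\epsilon$. Then the solution of \eqref{kwe} is global, $\cH(f(t)|\ff)$ is nonincreasing, and for an absolute constant $N$,
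$$1\lesssim_A f(t,p)\lesssim_A\omega^{-1}\log^N(e+\omega^{-1}).$$
There is a unique RJ equilibrium $\ff_\infty$ with the same energy and the same mass (finite or infinite) as $\fin$. It satisfies $\|1/\ff_\infty-1/\ff\|_{L^\infty}^2\lesssim_A\cH(\fin|\ff)$, and
$$\cH(f(t)|\ff_\infty)+\|\omega(f(t)-\ff_\infty)\|_{L^1}\to0\qquad\text{as }t\to\infty .$$
If the mass is finite, then also $f(t)\to\ff_\infty$ in $L^1$.
\end{theorem}

The threshold $\epsilon$ is uniform as $\gamma\to0$. The perturbation need not be small in $L^\infty$, nor vanish at $p=0$, nor satisfy any orthogonality condition.

\textit{Section \ref{sec:sing}} gives the rate in the singular case. Since $cf(c^2t)$ solves \eqref{kwe} whenever $f$ does, we may normalize the energy.

\begin{theorem}[Rate in the singular case]\label{thm:sing}
In Theorem \ref{thm:main}, assume that $\mathcal E(\fin)=2\pi$ and that $\omega\fin\to\tau>0$ as $\omega\to0$. Then $\ff_\infty=1/\omega$. If $\tau<1$,
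$$\cH(f(t)|\ff_\infty)=t^{-e(\tau)+o(1)},\qquad
e(\tau)=\begin{cases}\dfrac{3\tau}{3\tau+2}&\text{if }\frac13\le\tau<1,\\[8pt]\dfrac{3\tau}{5-6\tau}&\text{if }0<\tau\le\frac13,\end{cases}$$
and $\operatorname{ess\,inf}_{t,p}\omega f(t,p)=0$. If $\tau\ge1$, then $\cH(f(t)|\ff_\infty)\le t^{-3/5+o(1)}$.
\end{theorem}

Thus arbitrarily small bounded perturbations can lower the exponent $\frac35$. Moreover, $\ff=1/\omega$ is not Lyapunov stable for the norm $\|f/\ff-1\|_{L^\infty}$, so Theorem \ref{thm:main} cannot be stated in that norm. We also show that a finite excess of mass condenses at $p=0$ in infinite time (Corollary \ref{cor:cond}).

\textit{Section \ref{sec:nonsing}} gives the rate in the non-singular case.

\begin{theorem}[Rate in the non-singular case]\label{thm:nonsing}
In Theorem \ref{thm:main}, assume that $\ff\le A$ and $\fin\le A$, and decrease $\epsilon$ if necessary. Write $f=\ff_\infty(1+g)$. For $0\le\mu\le\frac12$ and $0\le\nu\le1$,
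$$\|\omega^\mu g(t)\|_{L^\infty}\lesssim_A\langle t\rangle^{-\frac35(\mu+\nu)}\|\omega^{-\nu}g(0)\|_{L^\infty}.$$
If $|g(0)|\sim\omega^\nu$ near $p=0$, then $\|\omega^\mu g(t)\|_{L^\infty}\sim t^{-\frac35(\mu+\nu)}$ for large $t$.
\end{theorem}

The case $\mu=\nu=\frac12$ contains \cite[Theorem 4]{GLM}, with the loss $\frac1{1000}$ removed. The theorem also covers $\beta<0$, where $\mathcal E/\mathcal M>2/\pi$. Near these equilibria, the finite-time condensation envisaged in \cite[Section 7]{GLM} for such ratios does not occur.

We do not settle the problem for data with large relative entropy. For such data we prove convergence to equilibrium only under the a priori bounds \eqref{bounds} (Proposition \ref{prop:conv}).

The appendix collects what we need about the resonant manifold.

\subsection{The method, and related kinetic equations}
We do not linearize. The entropy dissipation shows that $1/f$ is close to some $\beta(t)\omega+\gamma(t)$. A low frequency $p$ collides mostly with frequencies of size $p^{1/3}$, which are much closer to equilibrium. When $\gamma(t)$ is small, it therefore obeys approximately
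$$\partial_tf=c\,\omega^{2/3}\big(1-(\beta\omega+\gamma(t))f\big).$$
The difficulty is that $\gamma(t)$ can be negative, in which case low frequencies grow. The dissipation alone does not limit this growth sufficiently. We show instead that neighboring frequencies must grow together, and then use conservation of mass.

Several ideas come from elsewhere. The compactness argument for coercivity goes back to \cite{LS,GLM}, and the splitting into bulk and edges in Section \ref{sec:nonsing} is that of \cite{GLM}. For the Boltzmann equation, large-amplitude data with small relative entropy were treated in \cite{DHWY}, and algebraic rates were derived from entropy inequalities in \cite{TV}. Condensation in infinite time is known for the Boltzmann-Compton equation \cite{EMi}. Theorem \ref{thm:sing} recalls the sensitivity to the data found in \cite{NP} for Ostwald ripening. For the kinetic equation of cubic NLS, non-singular equilibria are stable \cite{EMe2}, while truncated singular ones condense in finite time \cite{EMe1}.

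\section{Notations and first properties}

We write $\langle t\rangle=1+t$, $L(r)=\log(e+1/r)$ and $x_\pm=\max(\pm x,0)$. We fix
$$\delta=10^{-2},\qquad 0<\theta\le10^{-4}.$$
Frequencies without an index refer to $p=p_0$, and $\kappa=\omega^{1/3}$. Let $\dd\sigma_p=F_+^{-1/2}\dd p_2$, viewed as a measure on resonant triples $(p_1,p_2,p_3)$. Set
$$u=\omega f,\qquad\phi=1/f,\qquad U=u_1u_2u_3,\qquad\Delta v=v_0+v_1-v_2-v_3 .$$
Then \eqref{kwe} reads
\begin{equation}\label{ode}
\partial_tf=b+\lambda f,\qquad b=\omega\int U\dd\sigma_p,\qquad\lambda=\omega\int U(\phi_1-\phi_2-\phi_3)\dd\sigma_p .
\end{equation}

By Lemma \ref{lem:geo}, $\sigma_p$ has total mass $\sim\kappa^{-1}$. Since $u\phi=\omega$, the coefficients $\omega b$ and $\lambda$ are bounded cubic and quadratic expressions in $u\in L^\infty$. This recovers local well-posedness in $\omega^{-1}L^\infty$ \cite[Theorem 1]{GLM}, which also holds in $L^\infty$. The solution continues as long as $u$ stays bounded, and Duhamel's formula gives $f\ge\fin\exp\int_0^t\lambda$.

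Moreover $\partial_tf\in L^1$, and $\dd p\dd\sigma_p$ is invariant under $0\leftrightarrow1$, $2\leftrightarrow3$ and $(0,1)\leftrightarrow(2,3)$. Hence $\int\partial_tf=\int\omega\partial_tf=0$, even if the mass is infinite. For every RJ equilibrium $\ff$ with $\cH(\fin|\ff)<\infty$,
\begin{equation}\label{Hthm}
\frac{d}{dt}\cH(f|\ff)=-D,\qquad D=\int\phi\,\partial_tf\dd p=\frac14\iint u_0U(\Delta\phi)^2\dd\sigma_p\dd p .
\end{equation}

From now on $\mathcal E=2\pi$, which changes $A$ by a controlled factor. We set
$$H=\cH(f|\omega^{-1})=\int\Psi(u)\dd p$$
and discard the stationary solution $1/\omega$, so that $H>0$ and $H'=-D$. In Sections \ref{sec:coer} to \ref{sec:point} we assume that
\begin{equation}\label{bounds}
M^{-1}\le f\le M\omega^{-1-\theta}.
\end{equation}
Implicit constants, and the meaning of ``small'', depend only on $M$ and $\theta$. Lemmas \ref{lem:geo} and \ref{lem:int} give the crude bounds
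\begin{equation}\label{crude}
\omega b+|\lambda|\lesssim\omega^{1-4\theta},\qquad|\partial_tf|\lesssim\omega^{-5\theta},\qquad b\gtrsim\omega^{5/3},\qquad H+D\lesssim1 .
\end{equation}
Finally,
\begin{equation}\label{Psi}
\frac{(x-1)^2}{2\max(1,x)^2}\le\Psi(x)\le\frac{(x-1)^2}x ,
\end{equation}
so that $\|\phi-1/\ff\|_{L^2}^2\lesssim\cH(f|\ff)$ whenever $1/\ff\lesssim1$.

\section{Coercivity of the entropy dissipation}\label{sec:coer}

Time is fixed in this section and the next. Let $\|v\|_*^2=\int\omega^{5/3}v^2$, and let $\rho=\beta\omega+\gamma$ be the orthogonal projection of $\phi$ on $\operatorname{span}(1,\omega)$ for this norm. From now on $\beta,\gamma$ denote these coefficients. They are bounded, but $\gamma$ may be negative. We set
$$\psi=\phi-\rho,\qquad\alpha=\beta+\gamma,\qquad\ell=\gamma_++D^{3/8}.$$
Then $\Delta\psi=\Delta\phi$ and $\ell\lesssim1$. Also $\ell>0$, since $\ell=0$ would force $f=1/\omega$.

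We use the following result \cite[Theorem 2.2]{LS}: if $v\in L^1(\mathbb T)$ and $\Delta v=0$ almost everywhere on the resonant manifold, then $v\in\operatorname{span}(1,\omega)$. The arcs $\cW_p$ below are those of Lemma \ref{lem:geo}.

\begin{lemma}[Weighted coercivity]\label{lem:coer}
Let $\Phi=\omega^{1/3}+\gamma_++D\omega^{-8/9}$. Then
\begin{gather}
\|\psi\|_*^2\lesssim\int\omega^{2/3}u\psi^2\dd p\lesssim D,\label{coer1}\\
\int\omega^{2/3}\Phi^{-3}u\psi^2\dd p\lesssim D .\label{coer2}
\end{gather}
Furthermore, $U\gtrsim\omega\Phi^{-3}$ on at least half of $\cW_p$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle_p$ be the $\sigma_p$-average over $\cW_p$. By Lemma \ref{lem:geo}, for $i=1,2,3$,
\begin{equation}\label{avg}
\langle|v_i|\rangle_p\lesssim\kappa^{-1}\int_{\omega(p')\sim\kappa}|v(p')|\dd p',\qquad\langle v_i^2\rangle_p\lesssim\omega^{-8/9}\|v\|_*^2 .
\end{equation}

\underline{The bound $\|\psi\|_*^2\lesssim D$.} Let $\mathcal Tv(p)=\langle v_2+v_3-v_1\rangle_p$. Then $|\mathcal Tv|\lesssim\omega^{-4/9}\|v\|_*$, so $\mathcal T$ is Hilbert-Schmidt for $\|\cdot\|_*$. Also
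$$\|v-\mathcal Tv\|_*^2\lesssim Q(v):=\iint\omega_0\omega_1\omega_2\omega_3(\Delta v)^2\dd\sigma_p\dd p .$$
Suppose that $v^n\perp\{1,\omega\}$, $\|v^n\|_*=1$ and $Q(v^n)\to0$. By compactness, a subsequence converges in norm and almost everywhere to some $v$. Fatou's lemma gives $Q(v)=0$, and $v=\mathcal Tv$ is integrable. Hence $v\in\operatorname{span}(1,\omega)$, a contradiction. Therefore $\|\psi\|_*^2\lesssim Q(\phi)\lesssim D$, because $u\gtrsim\omega$.

\smallskip
\underline{Proof of \eqref{coer1}.} Start from
\begin{equation}\label{four}
\psi_0^2\lesssim(\Delta\phi)^2+\psi_1^2+\psi_2^2+\psi_3^2 .
\end{equation}
Multiply by $\omega^{2/3}u_0$, average over $\cW_p$ and integrate in $p$. The first term on the right gives $O(D)$, since $U\gtrsim\omega$ on $\cW_p$. The others give $O(D)\int\omega^{2/3-\theta-8/9}\lesssim D$.

\smallskip
\underline{Proof of \eqref{coer2}.} By \eqref{avg} and \eqref{coer1}, $\langle u_i\psi_i^2\rangle_p\lesssim\kappa^{-5/3}D$. Since $\phi\le2\rho_++4u\psi^2/\omega$, we get $\langle\phi_i\rangle_p\lesssim\Phi$. So on at least half of $\cW_p$, all three $u_i$ are $\gtrsim\kappa/\Phi$.

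Multiply \eqref{four} by $\kappa^2\Phi^{-3}u_0$, average over this subset and integrate in $p$. The first term again gives $O(D)$. The others give at most a constant times
$$\int\kappa^2\Phi^{-3}\omega^{-\theta}\,\frac\Phi\kappa\,\kappa^{-5/3}D\dd p\le D\int\omega^{-8/9-\theta}\dd p\lesssim D .\qedhere$$
\end{proof}

In particular,
\begin{equation}\label{coer3}
\int_{\omega\ge r}\omega^{-1/3}u\psi^2\dd p\lesssim D\qquad\text{if }\gamma_+\le r^{1/3}\text{ and }D\le r^{11/9}.
\end{equation}
This applies to $r=\ell^2$ when $\ell\le1$. We also note that wherever $\rho>0$, and for any $\eta>0$,
\begin{equation}\label{excess}
f\le(1+\eta)\rho^{-1}+C_\eta f\psi^2\rho^{-2}.
\end{equation}

\begin{lemma}[Entropy and chemical potential]\label{lem:ell}
\leavevmode
\begin{itemize}
\item[(i)] $|\beta-1|+|\gamma|\lesssim H^{1/2}$, and $\alpha\sim1$ if $D$ is small.
\item[(ii)] $\gamma_-\lesssim D^{3/8}$ and $\ell\lesssim H+D^{3/8}$.
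\item[(iii)] $H\lesssim\ell L(\ell)+\int_{\omega<C\ell}u$. In particular $H\lesssim\ell^{1-\theta}$.
\item[(iv)] If $r$ is small and $D\le r^4$, then $\int_{\omega>r}f\lesssim L(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound follows from $\|\phi-\omega\|_{L^2}^2\lesssim H$. If $\alpha\le1/(8M)$, then $\psi\ge1/(4M)$ on a fixed interval around $p=\pi$, and so $D\gtrsim1$.

(ii) We may assume that $|\gamma|\ge KD^{3/8}$ with $K$ large. If $\gamma>0$, we may also assume by (i) that $\gamma$ is small. For a small constant $c$, the set $\{c|\gamma|\le\omega\le2c|\gamma|\}$ then lies in $\{\omega\ge\ell^2\}$, and $|\rho-\gamma|\le|\gamma|/2$ on it.

If $\gamma<0$, then $u\psi^2\ge4\omega|\rho|\gtrsim\gamma^2$ on this set, and \eqref{coer3} gives $|\gamma|^{8/3}\lesssim D$. If $\gamma>0$, then at each of its points either $u\le\frac12$, so that $\Psi(u)\gtrsim1$, or $\phi\le2\omega\le\gamma/4$, so that $u\psi^2\gtrsim\gamma^2$. Hence $\gamma\lesssim H+\gamma^{-5/3}D\lesssim H+D^{3/8}$.

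(iii) We may assume that $\ell$ is small. Take $r=C\ell$ with $|\gamma|\le\alpha r/4$. Since $\int u=2\pi$, we have $H\le\int\Psi(\alpha u)$. For $\omega<r$ we use $\Psi(\alpha u)\lesssim u+L(\omega)$. For $\omega\ge r$, \eqref{Psi} gives
$$\Psi(\alpha u)\lesssim\omega^{-2}u\,\big(\psi+\gamma(1-\omega)\big)^2\lesssim\omega^{-2}(u\psi^2+\gamma^2),$$
because $u\ge2/\alpha$ implies $|\psi|\ge\alpha\omega/4\ge|\gamma|$. By \eqref{coer3}, this region contributes $O(r^{-5/3}D+\gamma^2/r)=O(\ell)$.

(iv) By (i) and (ii), $\rho\gtrsim\omega$ for $\omega>r$. By \eqref{excess} and \eqref{coer1}, the integral is $O(L(r)+r^{-11/3}D)$.
\end{proof}

\section{The collision operator near the edges}\label{sec:edge}

By reflection we may take $0<p\le\pi$, so that $p\sim\omega$. Let
$$B(p)=\omega\int\dd\sigma_p\sim\omega^{2/3},\qquad\fa(\omega,\ell)=\frac{\omega^{5/3}\ell}{\omega+\ell^3}.$$

\begin{proposition}[Asymptotics of the coefficients]\label{prop:edge}
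There is $\omega_*>0$ such that the following holds for $\omega\le\omega_*$.
\begin{itemize}
\item[(i)] If $\omega\ge\ell^2$, then $b\sim\omega^{2/3}$ and
$$\lambda=-B(\omega+\gamma)+O\big(\omega^{2/3+\delta}(\omega+\ell)+\omega^{2/5}D^{1/2}\big).$$
\item[(ii)] If $\omega\le\ell^2$, there is a number $a$ with $0\le a\le2\gamma_+b$ such that
$$|\lambda+a|\lesssim\omega^\delta D/\ell,\qquad\omega b\lesssim\omega^\delta(a+D/\ell),\qquad a\lesssim\omega^{-3\theta}\fa(\omega,\ell).$$
\end{itemize}
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:geo}(ii). Let $\Gamma=\Gamma_p\cap\{y-z\ge p^2\}$. The set $\mathcal R_p$ contributes $O(p^{9/5-3\theta})$ to $\omega b$ and to $\lambda$. The set $\Gamma_p\setminus\Gamma$ has measure $O(p^{4/3})$. So up to errors $O(p^{7/4})$, both $\omega b$ and $\lambda$ are twice the contribution of $\Gamma$.

On $\Gamma$, any product of powers of $u_1,u_2,u_3$ with exponents in $[0,1]$ is $O(p^{-3\theta})$. Let $d_i=\dd\sigma_p/|\dd p_i|$. By \eqref{dens},
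\begin{equation}\label{L2dens}
\int_\Gamma d_1^2\,|\dd p_1|+\int_\Gamma d_2^2\,|\dd p_2|+\int_{\Gamma\cap\{\omega_3\ge\omega\}}d_3^2\,|\dd p_3|\lesssim\frac{L(p)}p .
\end{equation}
For instance, the first integral is $\sim\int y^{-3}(y-z)^{-1}\dd y$, where $y\gtrsim\kappa$ and $\dd y\le\dd(y-z)$. We will use two forms of the integrand:
\begin{align}
\phi_1-\phi_2-\phi_3&=-\rho_0+\psi_1-\psi_2-\psi_3\label{form1}\\
&=\beta(\omega_3-\omega_0)-\phi_3+\psi_1-\psi_2 .\label{form2}
\end{align}

\smallskip
\underline{Step 1: the case $\gamma_+\le\kappa$, $D\le\omega^{11/9}$.} Let $G=\Gamma\cap\{\omega_3\ge\omega\}$ and $\tilde b=2\omega\int_GU\dd\sigma_p$. Lemma \ref{lem:coer} gives $p^{2/3}\lesssim\tilde b\lesssim p^{2/3-3\theta}$. By \eqref{coer3} with $r=\omega$, \eqref{L2dens} and Cauchy-Schwarz,
$$\omega\int U|\psi_i|\dd\sigma_p\lesssim p^{1/2-4\theta}D^{1/2},$$
where the integral is over $\Gamma$ for $i=1,2$ and over $G$ for $i=3$.

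On $G$ we use \eqref{form1}. On $\Gamma\setminus G$ we have $y\gtrsim1$, so this set has measure $O(1)$. There we use \eqref{form2}, whose first two terms contribute $O(p^{2-3\theta})$ because $U\phi_3=\omega_3u_1u_2$. Altogether,
\begin{equation}\label{step1}
0\le\omega(b-\tilde b)\lesssim p^{7/4},\qquad|\lambda+\tilde b\rho|\lesssim p^{7/4}+p^{2/5}D^{1/2}.
\end{equation}

\smallskip
\underline{Step 2: proof of (i).} Step 1 applies, and $H\lesssim p^{1/2-\theta}$ by Lemma \ref{lem:ell}(iii). By \eqref{Psi}, the integral of $(u-1)^2$ over frequencies $\ge\omega$ is $O(p^{-2\theta}H)$. Since $|U-1|\lesssim p^{-3\theta}\sum|u_i-1|$, \eqref{L2dens} gives
$$|\tilde b-B|\lesssim p+p^{1/2-5\theta}H^{1/2}\lesssim p^{2/3+\delta}.$$
Also $|\beta-1|\lesssim p^\delta$ and $|\gamma|\lesssim\ell$. Inserting these bounds in \eqref{step1} proves (i).

\smallskip
\underline{Step 3: reduction of (ii).} If $D\ge\omega^{9/10}\ell$, then \eqref{crude} gives (ii) with $a=0$. Assume therefore that $D\le\omega^{9/10}\ell$. Then $D$ is small, and $D\le\omega^{1/15}\ell^{8/3}$ because $\omega\le\ell^2$. It follows that $\ell/2\le\gamma\le\ell$, that $\rho(p')\sim\omega(p')+\gamma$ for all $p'$, and that $\rho_0=\gamma(1+O(\omega^{1/2}))$.

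It suffices to find $\tilde b\in[0,b]$ and $\tilde a\in[\frac35\gamma\tilde b,\frac75\gamma\tilde b]$ such that
\begin{equation}\label{goal}
\omega(b-\tilde b)+|\lambda+\tilde a|\lesssim p^\delta(\gamma\tilde b+D/\gamma),\qquad\gamma\tilde b\lesssim\omega^{-3\theta}\fa(\omega,\ell).
\end{equation}
Indeed, we can then absorb the error $p^\delta\gamma\tilde b$ into $\tilde a$ to obtain $a\in[\frac12\gamma\tilde b,2\gamma\tilde b]$, and $\omega\tilde b\lesssim\omega^{1/2}a$.

If $\gamma\le\kappa$, then $D\le2\omega^{37/30}\le\omega^{11/9}$, so Step 1 applies. Now \eqref{goal} follows from \eqref{step1} with $\tilde a=\tilde b\rho$, since $\gamma\tilde b\gtrsim p^{2/3}\gamma\gtrsim p^{7/6}$ and
\begin{equation}\label{young}
p^{2/5}D^{1/2}\le p^{1/15}(p^{2/3}\gamma+D/\gamma).
\end{equation}

\smallskip
\underline{Step 4: the case $\gamma\ge\kappa$.} Call a point regular if $|\psi|\le\frac1{10}\min\rho$ there; note that $\min\rho\sim\gamma$. At regular points $u\sim\omega/(\omega+\gamma)$. At irregular points $u\psi^2\gtrsim\omega\gamma^2/(\omega+\gamma)$. So by \eqref{coer1}, the set $I$ of irregular points satisfies
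\begin{equation}\label{irr}
\int_I\frac{\omega(p')^{5/3}}{1+\omega(p')/\kappa}\dd p'\lesssim\frac D\gamma .
\end{equation}

Split $\Gamma$ into the core $\{y\le p^{19/60}\}$ and the tail $\{y>p^{19/60}\}$. Let $G$ now be the part of the core where $p_1,p_2,p_3$ are all regular, and set
$$\tilde b=2\omega\int_GU\dd\sigma_p,\qquad\tilde a=2\omega\int_GU(\phi_2+\phi_3-\phi_1)\dd\sigma_p .$$
By \eqref{form1}, $\tilde a\in[\frac35\gamma\tilde b,\frac75\gamma\tilde b]$. By \eqref{avg} and \eqref{irr}, $G$ misses only a fraction $O(p^{9/10-8/9})$ of $\cW_p$. Together with \eqref{prod}, this gives
$$\gamma\tilde b\sim a_*:=p^{5/3}\gamma^{-2}\sim\fa(\omega,\ell).$$
In particular $p^{7/4}\lesssim p^\delta a_*$. It remains to prove that
$$p\int_{\Gamma\setminus G}J\dd\sigma_p\lesssim p^\delta(a_*+D/\gamma),\qquad J=U\big(p+|\phi_1-\phi_2-\phi_3|\big).$$
We always have $J\lesssim p^{-3\theta}y$. The following four regions cover $\Gamma\setminus G$.

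(a) \emph{Either $p_2$ is irregular, or we are in the tail and $p_1$ is irregular.} The relevant density is $\sim y^{-2}$, since $y-z\sim y$ in the tail. By \eqref{irr}, the contribution is at most a constant times
$$p^{1-3\theta}\frac D\gamma\,\sup\frac{1+\omega_2/\kappa}{y\,\omega_2^{5/3}}\lesssim p^{1/9-3\theta}\frac D\gamma .$$
Here we used that $\omega_2\sim y\gtrsim\kappa$ if $y\le\pi$, and $\omega_2\gtrsim p^{2/5}$ otherwise.

(b) \emph{Core, $p_3$ irregular.} Here $\omega_3\sim p/y^2\lesssim\kappa$ and $d_3\lesssim y/p$. By \eqref{irr}, the contribution is at most a constant times
$$p^{1-3\theta}\frac D\gamma\,\sup\frac{y^2}p\Big(\frac{y^2}p\Big)^{5/3}\lesssim p^{1/45-3\theta}\frac D\gamma .$$

(c) \emph{Core, $p_2$ and $p_3$ regular, $p_1$ irregular.} By \eqref{form1}, $J\lesssim U|\psi_1|$. Also $u_2u_3\lesssim\kappa^2\gamma^{-2}$ and $\omega_1\gtrsim\kappa$. By \eqref{coer1}, \eqref{L2dens} and Cauchy-Schwarz, the contribution is at most a constant times
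$$p^{19/18-4\theta}\gamma^{-2}D^{1/2}\lesssim p^{8/9-4\theta}\gamma^{-3/2}D^{1/2}=p^{1/18-4\theta}(a_*D/\gamma)^{1/2}.$$

(d) \emph{Tail, $p_1$ and $p_2$ regular.} Here $u_1,u_2\lesssim\omega_2/\gamma\lesssim y/\gamma$. By \eqref{form2},
$$J\lesssim p^{-3\theta}u_1u_2\big(py^{-2}+|\psi_1|+|\psi_2|\big).$$
The first term contributes $O(p^{1/60-3\theta}a_*)$. For $i=1,2$ we have $u_1u_2|\psi_i|\lesssim\gamma^{-3/2}y^{7/6}(\omega_i^{2/3}u_i\psi_i^2)^{1/2}$. So the other two terms contribute at most a constant times
$$p^{1-3\theta}\gamma^{-3/2}D^{1/2}\Big(\int_{y\gtrsim\kappa}y^{7/3-4}\dd y\Big)^{1/2}\lesssim p^{1/18-3\theta}(a_*D/\gamma)^{1/2}.$$

All the exponents gained exceed $\delta$, which proves \eqref{goal}.
\end{proof}

\begin{corollary}[Differential inequalities]\label{cor:ineq}
Let $\omega\le\omega_*$, with $\omega_*$ decreased if necessary.
\begin{itemize}
\item[(i)] If $\phi\ge\max(1,2\gamma)$, then $\partial_t\log f\ge-C\ell^{\delta-1}D$.
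\item[(ii)] If $\omega\le\ell$ and $u\ge C(\omega/\ell)^\delta$, then $\partial_t\log(1+u)\le C(\omega/\ell)^\delta D/\ell$.
\item[(iii)] If $\omega\le\ell$, then $|\lambda|\lesssim\omega^{-3\theta}\fa(\omega,\ell)+\omega^\delta D/\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\partial_t\log f=\phi b+\lambda$ and $\partial_tu=\omega b+\lambda u$. For $\omega\le\ell^2$, all three claims follow directly from Proposition \ref{prop:edge}(ii).

For $\omega\ge\ell^2$, Proposition \ref{prop:edge}(i) gives $|\lambda|\lesssim\omega\ll b$, hence (i). If $\ell^2\le\omega\le\ell$, it gives, as in \eqref{young},
$$\lambda=-B(\omega+\gamma)+O\big(\omega^\delta(\omega^{2/3}\ell+D/\ell)\big),\qquad\omega b\lesssim(\omega/\ell)\,\omega^{2/3}\ell .$$
This implies (iii). It implies (ii) when $\gamma\ge\ell/2$, since the damping $-B\gamma u$ then absorbs $\omega b$ and the error $\omega^{2/3+\delta}\ell u$. Otherwise $D\sim\ell^{8/3}$, so $\omega^{2/3}\ell\lesssim(\omega/\ell)^{2/3}D/\ell$, and (ii) follows again.
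\end{proof}

\section{Pointwise bounds}\label{sec:point}

In this section $\fin\in\mathcal X_M$, and \eqref{bounds} holds on $[0,T]$. No constant depends on $T$, and no smallness is assumed.

\subsection{Frequencies below the entropy}

\begin{lemma}\label{lem:frozen}
At every time $t\le T$, with $H=H(t)$:
\begin{itemize}
\item[(i)] $\int_{\omega<r}u\lesssim rL(r)$ for all $r>0$;
\item[(ii)] $\ell\gtrsim H/L(H)$;
\item[(iii)] $u(t,p)\le u(0,p)+Cx^\delta$ whenever $x:=\omega L(H)^{101}/H$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{A first bound.} Suppose that $\ell\ge k(H)$ at all times, for an increasing function $k$. If $\omega\le\min(\omega_*,k(H(t)))$, then Corollary \ref{cor:ineq}(ii) applies on all of $[0,t]$. Since $D=-H'$,
\begin{equation}\label{freeze}
1+u(t)\le\Big(1+u(0)+\frac{C\omega^\delta}{k(H(t))^\delta}\Big)\exp\Big(C\omega^\delta\int_{H(t)}^{H(0)}\frac{\dd h}{k(h)^{1+\delta}}\Big).
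\end{equation}
By Lemma \ref{lem:ell}(iii) we may take $k(h)=ch^{1+2\theta}$. This shows that $u(s,p)\lesssim1$ for $s\le t$ and $\omega\le r_0:=cH(t)^2$, with $c$ small.

\smallskip
\underline{The mass above $r_0$.} Since $\int D\dd t\lesssim1$, there is $s\in[0,t]$ with $t-s\lesssim r_0^{-4}$ such that $s=0$ or $D(s)\le r_0^4$. By Lemma \ref{lem:ell}(iv) and the first bound, $\int_{\omega>r_0^5}f(s)\lesssim L(r_0)$. By conservation of mass and \eqref{crude}, this integral changes by $O(r_0^{-4}r_0^{5(1-5\theta)})=O(1)$ between times $s$ and $t$. Hence $\int_{\omega>r_0}f(t)\lesssim L(H)$.

\smallskip
\underline{Conclusion.} These two bounds give (i) for $r\le H$. For $r\ge H$, use $u\lesssim1+\Psi(u)$. Lemma \ref{lem:ell}(iii) now gives $H\lesssim\ell L(\ell)$, hence (ii). Finally, (iii) is \eqref{freeze} with $k(h)=ch/L(h)$.
\end{proof}

\subsection{Comparison of neighboring frequencies}

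\begin{lemma}\label{lem:log}
For $t\le T$, we have $u(t,p)\lesssim L(\omega)^{409}$.
\end{lemma}

\begin{proof}
We may assume that $p>0$ is small. Let $\Lambda=L(\omega)^{102}$. By Lemma \ref{lem:frozen}(iii), $u(t,p)\lesssim1$ as long as $H(t)\ge\omega\Lambda$. So we consider only times after the first time $t_0\geq 0$ at which $H\le\omega\Lambda$. Then
$$u(t_0,p)\lesssim1,\qquad\int_{t_0}^TD\dd t\le\omega\Lambda,\qquad\ell\lesssim\omega\Lambda+D^{3/8}.$$

\underline{The coefficients.} Let $p'\in[p-p\Lambda^{-2},p]$. The set $Z$ of times $t\geq t_0$ with $D\ge\omega^{3/2}$ has measure at most $\Lambda\omega^{-1/2}$. By \eqref{crude}, it contributes $O(1)$ to the time integrals of $\omega b$ and $|\lambda|$, at $p$ and at $p'$.

Outside $Z$ we have $\ell^2\ll\omega$, so Proposition \ref{prop:edge}(i) applies. Young's inequality gives $\omega^{2/3}D^{3/8}\le\eta\omega^{5/3}+C_\eta D/\omega$, and the error term in the proposition is $O(\omega^\delta(\Lambda\omega^{5/3}+D/\omega))$. Using $\gamma_-\lesssim D^{3/8}$ and $|B'|\lesssim B/\omega$, we find
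\begin{align}
\lambda(p)&\le-c\omega^{5/3}+C\omega^{2/3}D^{3/8}+C\omega^{\delta-1}D,\label{lam1}\\
|\lambda(p')-\lambda(p)|&\lesssim\Lambda^{-2}(\Lambda\omega^{5/3}+D/\omega).\label{lam2}
\end{align}

\underline{Growth at $p$.} Suppose that $u(t,p)>\Lambda$, and let $s\in(t_0,t)$ be the last time at which $u(s,p)=\Lambda$. On $[s,t]\setminus Z$, \eqref{lam1} gives $\partial_t\log u\le-c\omega^{5/3}+CD/\omega$. Integrating, we get $t-s\lesssim\Lambda\omega^{-5/3}$. Therefore $\int_s^t\omega b/u\lesssim1$, and
$$u(t,p)\lesssim\Lambda e^E,\qquad E=\int_s^t\lambda(p).$$
By \eqref{lam2}, we also have $\int_s^t|\lambda(p')-\lambda(p)|\lesssim1$.

\smallskip
\underline{Growth at $p'$.} Let $t_1=\Lambda^{-1}\omega^{-5/3}$. By \eqref{lam1} and H\"older's inequality, the integral of $\lambda(p)_+$ over $[s,\min(t,s+t_1)]$ is $O(1)$. If $t\le s+t_1$, we conclude that $u(t,p)\lesssim\Lambda$. Otherwise, we keep only the times in $[s,s+t_1]\setminus Z$ in Duhamel's formula at $p'$, and obtain
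$$u(t,p')\gtrsim t_1\omega^{5/3}e^E\gtrsim\Lambda^{-2}u(t,p).$$
Integrating in $p'$ and using Lemma \ref{lem:frozen}(i) gives $u(t,p)\lesssim\Lambda^4L(\omega)$.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}

\begin{proposition}[Convergence under a priori bounds]\label{prop:conv}
Let $f$ be a global solution with $\fin\in\mathcal X_M$ which satisfies \eqref{bounds} at all times. Then there is a unique RJ equilibrium $\ff_\infty$ with the mass and energy of $\fin$, and $f(t)\to\ff_\infty$ in the senses stated in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $H_\infty=\lim H(t)$, and choose $t_n\to\infty$ with $D(t_n)\to0$. By \eqref{coer1}, along a subsequence $\phi(t_n)$ converges almost everywhere to some $\rho_\infty\in\operatorname{span}(1,\omega)$. By \eqref{bounds}, $\ff_\infty=1/\rho_\infty$ is an RJ equilibrium. Dominated convergence gives $\mathcal E(\ff_\infty)=2\pi$ and $\cH(\ff_\infty|\omega^{-1})=H_\infty$. Fatou's lemma gives $\mathcal M(\ff_\infty)\le\mathcal M(\fin)$.

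If $H_\infty=0$, then $\ff_\infty=1/\omega$, both masses are infinite, and $\cH(f|\ff_\infty)=H\to0$.

If $H_\infty>0$, then $\ff_\infty$ is non-singular. By Lemma \ref{lem:frozen}(iii) and \eqref{bounds}, $f(t)-\fin\le C\omega^{\delta-1}$ for all $t$ and $p$, with $C$ depending on $H_\infty$. The reverse Fatou lemma gives
$$0=\limsup\int(f(t_n)-\fin)\le\int(\ff_\infty-\fin).$$
So the two masses are finite and equal, and $f(t)$ is dominated by a fixed integrable function. Hence $\cH(f(t_n)|\ff_\infty)\to0$, and $\cH(f(t)|\ff_\infty)\to0$ by \eqref{Hthm}.

In both cases $f(t)\to\ff_\infty$ in measure, and domination gives the $L^1$ statements. For uniqueness, a singular equilibrium is determined by its energy. Two non-singular ones with the same mass and energy satisfy $\int(\ff-\ff')(1/\ff-1/\ff')=0$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=16A$ and $\theta=10^{-4}$. Suppose that \eqref{bounds} holds on $[0,T]$. We show that it then holds with $M/2$ in place of $M$, if $\epsilon$ is small in terms of $A$. By \eqref{Hthm} and \eqref{Psi},
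\begin{equation}\label{close}
\int_0^TD\dd t\le\epsilon,\qquad\|\rho-1/\ff\|_{L^\infty}^2\lesssim\cH(\fin|\ff)\le\epsilon .
\end{equation}
Recall that $\omega/A\le1/\ff\le A$. By Lemma \ref{lem:log}, we can fix $r\le\omega_*$, depending only on $A$, such that $u\le\frac M2\omega^{-\theta}$ for $\omega\le r$.

\smallskip
\underline{The lower bound for $\omega\le r$.} If $\phi\ge4A$, then Corollary \ref{cor:ineq}(i) and Lemma \ref{lem:ell}(iii) give $\partial_t\log f\ge-CH^{\delta/2-1}D$. The time integral of the right-hand side is $O(\epsilon^{\delta/2})$, because $H(0)-H(T)\le\epsilon$. Hence $\phi\le8A$.

\smallskip
\underline{The bulk $\omega\ge r$.} By \eqref{form1}, $\lambda+b\rho=\omega\int U(\psi_1-\psi_2-\psi_3)\dd\sigma_p$. Since $\psi$ is bounded, \eqref{coer1} gives $\|\psi\|_{L^2}^2\le\eta+C_\eta D$ for every $\eta>0$. By Cauchy-Schwarz and Lemma \ref{lem:int} applied to $\psi^2$, it follows that for every $\eta>0$,
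$$|\partial_t\log f-b(\phi-\rho)|\le\eta+C_{r,\eta}D .$$
For small $\epsilon$ we have $\omega/(2A)\le\rho\le2A$ in the bulk, and $b\gtrsim r^{5/3}$. Fix $\eta$ small in terms of $r$ and $A$. Then $\partial_t\log f\le CD$ if $u\ge4A$, and $\partial_t\log f\ge-CD$ if $\phi\ge4A$. So $u$ and $\phi$ stay below $4Ae^{C\epsilon}\le8A$.

\smallskip
\underline{Conclusion.} By \eqref{crude}, $\|u\|_{L^\infty}$ grows at most linearly in time while \eqref{bounds} holds. A continuity argument now shows that the solution is global and satisfies \eqref{bounds}. Lemma \ref{lem:log} and Proposition \ref{prop:conv} apply, and the bound on $1/\ff_\infty-1/\ff$ follows from \eqref{close}.
\end{proof}

\section{Relaxation to the singular equilibrium}\label{sec:sing}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
The mass is infinite, so $\ff_\infty=1/\omega$ and $H\to0$. By Lemma \ref{lem:log}, \eqref{bounds} holds for every $\theta>0$, with $M$ depending on $\theta$. We use repeatedly that $\int_{\omega>r}\omega^{-1}=4\log(1/r)+O(1)$. For $0<s\le1$, let
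$$m(s)=\max\Big(1+\frac2{3s},\ \frac5{3s}-2\Big),\qquad\text{so that}\quad\fa(h^{1/s},h)\sim h^{m(s)}\ \text{ for }h\lesssim1 .$$
Note that $m=1/e$ on $(0,1)$ and $m(1)=\frac53$.

\smallskip
\underline{The upper bound.} Fix $\tau'<\min(\tau,1)$ and $\eta>0$. We claim that $D\ge H^{1+m(\tau')+\eta}$ for large $t$. Suppose that this fails along a sequence of times tending to infinity.

Since $1+m(\tau')>\frac83$, Lemmas \ref{lem:ell}(ii) and \ref{lem:frozen}(ii) give $\gamma\sim\ell=H^{1+o(1)}$. Let $r=H^{1/\tau'}$. As $\fa(r,H)\le r$, we have $D\lesssim rH^{1+\eta}$, and so $\Phi\lesssim\omega^{1/3}+\gamma$ for $\omega\ge r$. By \eqref{coer2},
$$\int_{\omega>r}\frac{f\psi^2}{\rho^2}\lesssim\frac D{\gamma\,\fa(r,\gamma)}\le H^{\eta-o(1)}.$$
Since $\beta\to1$, \eqref{excess} gives $\int_{\omega>r}f\le(4+o(1))\log(1/H)$.

On the other hand, $\int_{\omega<r}(f-\fin)\le C$ by Lemma \ref{lem:frozen}(iii). Conservation of mass gives
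$$\int_{\omega>r}f\ge\int_{\omega>r}\fin-C=\Big(\frac{4\tau}{\tau'}+o(1)\Big)\log\frac1H ,$$
a contradiction. Integrating the claim and letting $\tau'\to\min(\tau,1)$ and $\eta\to0$, we obtain
\begin{equation}\label{upper}
H(t)\le t^{-1/m+o(1)},\qquad m=m(\min(\tau,1)).
\end{equation}

\smallskip
\underline{The lower bound.} Let $\tau<\tau'<1$, $h=H(t)$ and $r=h^{1/\tau'}$, with $t$ large. By \eqref{Psi} and Cauchy-Schwarz, $\int_{\omega>h}(1-u)_+\omega^{-1}\lesssim1$. Hence
$$\int_{\omega>r}f(t)\ge4\log\frac1h-C,\qquad\text{while}\qquad\int_{\omega>r}\fin=\Big(\frac{4\tau}{\tau'}+o(1)\Big)\log\frac1h .$$
So the mass lost by $\{\omega<r\}$ tends to infinity. Since $\fin-f(t)\le\fin\int_0^t|\lambda|$,
\begin{equation}\label{lost}
\int_0^t\int_{\omega<r}|\lambda|\frac{\dd p}\omega\dd s\to\infty .
\end{equation}

At all times $s\le t$ we have $\ell\ge r$, so Corollary \ref{cor:ineq}(iii) applies. Either $H/L(H)\lesssim\ell\lesssim H$, or $\ell\lesssim D^{3/8}$, in which case $\fa(\omega,\ell)\lesssim(\omega/\ell)^{2/3}D/\ell$. In both cases,
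$$|\lambda|\lesssim\omega^{-4\theta}\big(\fa(\omega,H)+(\omega/H)^\delta D/H\big).$$
The second term contributes $O(r^{-4\theta}(r/h)^\delta)=O(1)$ to \eqref{lost}, if $\theta$ is small in terms of $\tau'$.

For the first term, note that $\omega^{-2/3}\fa$ increases with $\omega$, while $\omega^{-5/3}\fa$ decreases. With $\eta=1/\tau-1/\tau'$, this gives
$$\int_{\omega<r}\omega^{-1-4\theta}\fa(\omega,H)\dd p\lesssim r^{-4\theta}\fa(r,H)\lesssim r^{-4\theta}h^{-\frac53\eta}\Big(\frac hH\Big)^{\frac2{3\tau}}H^m .$$
Since $m>\frac2{3\tau}$, we can integrate in time using \eqref{upper}. Then \eqref{lost} yields
$$1\le r^{-4\theta}h^{-\frac53\eta}\big(h\,t^{1/m}\big)^{\frac2{3\tau}}t^{o(1)} .$$
Letting $\theta\to0$ and $\tau'\to\tau$ gives $H(t)\ge t^{-1/m-o(1)}$.

\smallskip
\underline{Depletion of low frequencies.} Suppose that $u\ge c_0>0$ for all $t$ and $p$. In the proof of Lemma \ref{lem:ell}(ii) we can then replace the threshold $\frac12$ by $c_0/2$, so that only the second alternative occurs. This gives $\ell\lesssim D^{3/8}$ for large $t$. By Lemma \ref{lem:frozen}(ii), $D\gtrsim(H/L(H))^{8/3}$, and so $H\le t^{-3/5+o(1)}$. For $\tau<1$ this contradicts the lower bound.
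\end{proof}

\begin{corollary}[Condensation in infinite time]\label{cor:cond}
In Theorem \ref{thm:main}, assume that $\mathcal E(\fin)=2\pi$ and $\fin-\omega^{-1}\in L^1$. Let $\mathfrak m=\int(\fin-\omega^{-1})$. Then $f(t)-\omega^{-1}$ is integrable for all $t$, and converges to $\mathfrak m\delta_0$ against Lipschitz functions on $\mathbb T$.
\end{corollary}

\begin{proof}
We have $\partial_tf\in L^1$ and $\int(f(t)-\omega^{-1})=\mathfrak m$. If $\chi$ is Lipschitz, then $|\chi-\chi(0)|\lesssim\omega$. Hence $\int(f-\omega^{-1})\chi-\mathfrak m\chi(0)=O(\|u-1\|_{L^1})$, which tends to zero.
\end{proof}

\section{Optimal decay in the non-singular case}\label{sec:nonsing}

\begin{proof}[Proof of Theorem \ref{thm:nonsing}]
By Theorem \ref{thm:main}, $\frac1{2A}\le\ff_\infty\le2A$ and $f\gtrsim1$. Also $\cH(\fin|\ff_\infty)=\int_0^\infty D\le\epsilon$. We work on an interval $[0,T]$ on which $f\le8A$, and improve this bound at the end. Set
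$$X=\|\omega^{1/2}g\|_{L^\infty},\qquad Y=\cH(f|\ff_\infty)^{1/2}\sim\|g\|_{L^2},\qquad n=\|\omega^{-\nu}g(0)\|_{L^\infty}.$$

\underline{The equation for $g$.} Since $\phi-1/\ff_\infty=-g/f$, we have
$$\partial_tg=-\frac b{\ff_\infty}g+R,\qquad b\sim\omega^{5/3},\qquad|R|\lesssim\int\prod_{i=0}^3\omega_i\,(|g_1|+|g_2|+|g_3|)\dd\sigma_p .$$
By \eqref{prod} and Lemma \ref{lem:geo}, $|R|\lesssim\omega^{3/2}X\int\max_i\omega_i\dd\sigma_p\lesssim\omega^{3/2}L(\omega)X$. We use this for small $\omega$, and Lemma \ref{lem:int} applied to $\omega^{1/2}g$ elsewhere. For every $\eta>0$, this gives
\begin{equation}\label{R}
|R|\le\omega^{7/5}(\eta X+C_\eta Y).
\end{equation}

\underline{A Poincar\'e inequality.} Let $\chi=\rho-1/\ff_\infty$, so that $-g/f=\psi+\chi$. The conservation laws give $\int\ff_\infty f(\psi+\chi)\chi=0$, hence $\|\chi\|_{L^\infty}\lesssim\|\psi\|_{L^2}$. By \eqref{coer1},
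$$\|\psi\|_{L^2}^2\lesssim r^{-5/3}D+r\sup_{\omega<r}g^2+r\|\chi\|_{L^\infty}^2 .$$
For small $r$ the last term can be absorbed, and we obtain
\begin{equation}\label{poinc}
D\ge cr^{5/3}\Big(Y^2-Cr\sup_{\omega<r}g^2\Big).
\end{equation}

\underline{Decay.} Let $k=\frac35(\nu+\frac12)\le\frac9{10}$ and $S=S_0+t$, with $S_0$ large. Let $X_*$ and $Y_*$ be the suprema of $S^kX$ and $S^kY$ over $[0,T]$. By Duhamel's formula and \eqref{R},
\begin{equation}\label{duh}
\Big|g(t)-e^{-\int_0^tb/\ff_\infty}g(0)\Big|\lesssim\omega^{7/5}\min(S,\omega^{-5/3})\,S^{-k}(\eta X_*+C_\eta Y_*).
\end{equation}
Multiplying by $\omega^{1/2}$ and fixing $\eta$ small, we get $X_*\lesssim S_0^kn+Y_*$.

Now take $r=KS^{-3/5}$ in \eqref{poinc}, with $cK^{5/3}=2$. By \eqref{duh},
$$r\sup_{\omega<r}g^2\lesssim S^{-2k}\big(S_0^{2k}n^2+S_0^{-7/25}Y_*^2\big),$$
and therefore
$$\frac{d}{dt}Y^2=-D\le-\frac2SY^2+CS^{-2k-1}\big(S_0^{2k}n^2+S_0^{-7/25}Y_*^2\big).$$
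Since $2k<2$, integration gives $Y_*^2\lesssim S_0^{2k}n^2+S_0^{-7/25}Y_*^2$. Fixing $S_0$ large, we conclude that $X_*+Y_*\lesssim n$.

This is the estimate for $\mu=\frac12$. The right-hand side of \eqref{duh} is now $O(nS^{-3\nu/5-7/50})$, which gives the estimate for $\mu=0$. The other values of $\mu$ follow by interpolation. The same bound, evaluated at $\omega\sim t^{-3/5}$ where the exponential in \eqref{duh} is $\sim1$, proves the last claim of the theorem.

\smallskip
\underline{Closing the bootstrap.} Take $\nu=0$, so that $n\lesssim1$. The right-hand side of \eqref{duh} is $O(\omega^{7/30})$, hence at most $1$ for $\omega$ below a constant $r_1$. For $\omega\ge r_1$, Duhamel's formula and \eqref{R} bound the left-hand side by $C_{r_1}(\eta+C_\eta\epsilon^{1/2})$. This is at most $1$ if $\eta$, and then $\epsilon$, are small. So $f\le\max(\fin,\ff_\infty)+\ff_\infty\le4A$. By the local theory in $L^\infty$, the estimates hold for all $T$.
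\end{proof}

\appendix

\section{Calculus lemmas}

We recall some facts from \cite[Section 3]{LS} and \cite[Appendix A]{GLM}. For fixed $p=p_0$, the non-trivial resonant triples form two branches, each a graph over $p_2$. On the first, $p_2>p$ and $p_2+p_3=p+p_1+2\pi$. On the second, $p_2<p$ and $p_2+p_3=p+p_1-2\pi$. With $c_i=\cos\frac{p_i}2$, one has $\sqrt{F_+(p_0,p_2)}=|c_1-c_3|$ and
\begin{equation}\label{prod}
\omega_1\omega_2\omega_3=\omega_0\,\omega_2^2\tan^2\frac{p_2-p_0}4\lesssim\omega_0 .
\end{equation}

Differentiating the resonance relations gives
\begin{equation}\label{jac}
\dd\sigma_p=\frac{|\dd p_2|}{|c_1-c_3|}=\frac{|\dd p_3|}{|c_1-c_2|}=\frac{|\dd p_1|}{|c_2-c_3|},\qquad\frac{\dd p_3}{\dd p_2}=\frac{c_2-c_1}{c_1-c_3}<0 .
\end{equation}
The sign holds because $p_1$ is below both $p_2$ and $p_3$ on the first branch, and above both on the second. Thus $p_1$ is monotone on each of the four half-branches delimited by $p_2=p_3$. Finally, $|c_0+c_2|\ge\frac12|\omega_0^2-\omega_2^2|$, so that
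\begin{equation}\label{Fplus}
F_+(p_0,p_2)\gtrsim\omega_0^4+\omega_0\omega_2 .
\end{equation}

\begin{lemma}[Geometry of the resonant curve]\label{lem:geo}
Let $0<p\le\pi$ and $\kappa=\omega^{1/3}$. The case $p>\pi$ follows by reflection.
\begin{itemize}
\item[(i)] There is an arc $\cW_p$ with $\sigma_p(\cW_p)\sim\kappa^{-1}$ on which $\omega_i\sim\kappa$ and $\dd\sigma_p\sim\kappa^{-2}|\dd p_i|$ for $i=1,2,3$.
\item[(ii)] For small $p$, the curve is the union of $\Gamma_p=\{p^{2/5}\le p_2\le p_3\}$, of its image under $2\leftrightarrow3$, and of $\mathcal R_p=\{\min(p_2,p_3)<p^{2/5}\}$.

On $\mathcal R_p$ we have $\omega_i\lesssim p^{2/5}$ for all $i$. Moreover $\sigma_p(\mathcal R_p)\lesssim p^{2/5}$ and
$$\int_{\mathcal R_p}(\omega_1\omega_2\omega_3)^{-\theta}\dd\sigma_p\lesssim p^{2/5-3\theta}.$$

On $\Gamma_p$, set $y=2\pi-p_2$ and $z=2\pi-p_3$. Then $z\lesssim\kappa\lesssim y$, and
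\begin{gather}
\omega_1\sim\omega_2\sim yp_2,\qquad\omega_3\sim z\sim pp_2^2y^{-2},\qquad\omega_1\omega_2\omega_3\gtrsim p^3,\notag\\
\dd\sigma_p\sim\frac{\dd y}{y^2}\sim\frac{|\dd p_1|}{y(y-z)},\qquad\dd\sigma_p\lesssim\frac{|\dd p_3|}{\sqrt{p\,\omega_3}} .\label{dens}
\end{gather}
The arc $\cW_p$ lies in $\Gamma_p$, and $y\sim z\sim y-z\sim\kappa$ on it.
\item[(iii)] The function $B=\omega\int\dd\sigma_p$ satisfies $B\sim\omega^{2/3}$ and $|B'|\lesssim B/\omega$. Also $\int\max_i\omega_i\dd\sigma_p\lesssim L(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the half of the first branch where $y\ge z$. There $p+p_1+y+z=2\pi$. Subtract $\sin\frac{y+z}2=\sin\frac{p+p_1}2$ from both sides of the energy relation to get
$$\sin\tfrac y4\,\sin\tfrac z4\,\sin\tfrac{y+z}4=\sin\tfrac p4\,\sin\tfrac{p_1}4\,\sin\tfrac{p+p_1}4 .$$
Hence
\begin{equation}\label{cubic}
y^2z\sim p\,p_1(p+p_1).
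\end{equation}
This gives $z\lesssim\kappa$. Since either $p_1\ge\frac\pi2$ or $y\ge\frac\pi4$, it also gives $y\gtrsim\kappa$. The sum-to-product formulas and \eqref{Fplus} then yield
\begin{gather*}
c_1-c_3=2\sin\tfrac{p+y+2z}4\sin\tfrac{p+y}4\sim y^2,\qquad c_2-c_3=2\sin\tfrac{y+z}4\sin\tfrac{y-z}4\sim y(y-z),\\
\sqrt{p\,\omega_3}\lesssim c_1-c_2=2\sin\tfrac{p+2y+z}4\sin\tfrac{p+z}4\lesssim y(p+z).
\end{gather*}
By \eqref{jac}, this proves \eqref{dens}.

(i) Let $\cW_p=\{2z\le y\le3z\}$. On this arc, \eqref{cubic} and the alternative above force $p_1\sim1$ and $y\sim z\sim\kappa$. So $\omega_i\sim p_i(2\pi-p_i)\sim\kappa$, and the three differences of cosines are $\sim\kappa^2$. Along the half-branch, $y/z$ increases from $1$ to $\infty$, and its derivative in $y$ is $\sim\kappa^{-1}$ on $\cW_p$. Thus $\cW_p$ has length $\sim\kappa$.

(ii) On $\Gamma_p$ we have $p_1=p_2-p-z$ and $z\lesssim p/y^2$, so $p_1\sim p_2$. The stated relations follow from \eqref{cubic}.

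On $\mathcal R_p$ we may assume by symmetry that $p_2<p^{2/5}$, so that $F_+\sim1$. On the first branch, $p_1<p_2$ and $\omega_3\le\omega_0+\omega_1$. On the second, $p_2,p_3<p$ and $\omega_1\le\omega_2+\omega_3$. By \eqref{prod}, the integral is at most a constant times
$$p^{-\theta}\int_0^{p^{2/5}}(p_2|p_2-p|)^{-2\theta}\dd p_2\lesssim p^{2/5-3\theta}.$$

(iii) The size of the two integrals follows from (i) and (ii) for small $p$, and from \eqref{Fplus} otherwise. Finally, $\partial_pF_+=-\omega_0(c_0+c_2)+2c_0\omega_2$, which is $O(F_+/\omega_0)$ by \eqref{Fplus}.
\end{proof}

\begin{lemma}[Integration in the bulk]\label{lem:int}
Let $r,\eta>0$ and $\omega(p)\ge r$. Then $\int(\omega_1\omega_2\omega_3)^{-2\theta}\dd\sigma_p\lesssim_r1$, and for every bounded function $v$,
$$\int(|v_1|+|v_2|+|v_3|)\dd\sigma_p\le\eta\|v\|_{L^\infty}+C_{r,\eta}\|v\|_{L^1}.$$
\end{lemma}

\begin{proof}
By \eqref{Fplus} and symmetry, $\sigma_p$ has bounded density with respect to $\dd p_2$ and to $\dd p_3$. This handles $v_2$ and $v_3$, and the first claim follows from \eqref{prod}. Since $p_3$ decreases with $p_2$ on each branch, the set $\{|p_2-p_3|\le s\}$ has measure $O_r(s)$. Outside this set, $|c_2-c_3|\gtrsim s^2$, so the density with respect to $\dd p_1$ is $O(s^{-2})$ by \eqref{jac}. It remains to take $s$ small.
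\end{proof}

\begin{thebibliography}{99}

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, arXiv:1603.06037.

\bibitem{EGLM} M. Escobedo, P. Germain, J. La, A. Menegaki, \emph{Entropy maximizers for kinetic wave equations set on tori}, arXiv:2412.16026.

\bibitem{EMe1} M. Escobedo, A. Menegaki, \emph{Instability of singular equilibria of a wave kinetic equation}, arXiv:2406.05280.

\bibitem{EMe2} M. Escobedo, A. Menegaki, \emph{Global well-posedness near Rayleigh-Jeans equilibria for the cubic NLS wave kinetic equation}, arXiv:2608.19483.

\bibitem{EMi} M. Escobedo, S. Mischler, \emph{On a quantum Boltzmann equation for a gas of photons}, J. Math. Pures Appl. 80 (2001).

\bibitem{GLM} P. Germain, J. La, A. Menegaki, \emph{Stability of Rayleigh-Jeans equilibria in the kinetic FPU equation}, arXiv:2409.01507. Numbering refers to the version of September 2024.

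\bibitem{GLMrev} P. Germain, J. La, A. Menegaki, \emph{A review on the kinetic theory of oscillator chains}, arXiv:2606.01358.

\bibitem{LS} J. Lukkarinen, H. Spohn, \emph{Anomalous energy transport in the FPU-$\beta$ chain}, Comm. Pure Appl. Math. 61 (2008); arXiv:0704.1607.

\bibitem{MM} A. Mellet, S. Merino-Aceituno, \emph{Anomalous energy transport in FPU-$\beta$ chain}, arXiv:1411.5246.

\bibitem{MX} A. Menegaki, H. Xiang, \emph{The inhomogeneous kinetic FPUT equation near Rayleigh-Jeans equilibria}, arXiv:2610.34636.

\bibitem{NP} B. Niethammer, R. L. Pego, \emph{Non-self-similar behavior in the LSW theory of Ostwald ripening}, J. Stat. Phys. 95 (1999).

\bibitem{TV} G. Toscani, C. Villani, \emph{On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds}, J. Stat. Phys. 98 (2000).

\end{thebibliography}

\end{document}
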